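\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oh}{\mathcal O}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\lb}{\bar\lambda}
\newcommand{\om}{\omega}
\newcommand{\chf}{\chi^\flat}
\newcommand{\half}{\tfrac12}
\newcommand{\Wd}{{\textstyle\bigwedge^2}}
\DeclareMathOperator{\Aut}{Aut}
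\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\step}[1]{\paragraph{\sc Step #1}}
\numberwithin{equation}{section}

\begin{document}

\title{Mori flips and prehomogeneous vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We attach a representation $V$ of a reductive group $L$ to every small $K$-nef contraction $X^+\to Y$ of a terminal 3-fold with a Du Val elephant, of any type $A$, $D$ or $E$ and with any number of curves. If $X^+$ has moderate singularities, as the general contraction with a given elephant does, we prove that its antiflip is terminal if and only if $L$ has an open orbit on $V$. The open orbit defines a principal bundle on an elliptic curve, whose Harder--Narasimhan type gives the discrete invariants of the antiflip. For flips with irreducible flipped curve we list all the possible types, with no restriction on the terminal singularities.
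\end{abstract}

Which small contractions $X^+\to Y$ of a terminal 3-fold come from a Mori flip? For one curve and an elephant of type $A$, the answer is governed by Mori's division algorithm \cite{Mo2,HTU}, and Brown and Reid \cite{BR} built their diptych varieties as key varieties for these flips. We give a single answer for all three types $A$, $D$, $E$ and any number of curves, valid for the general contraction with a given elephant. The elephant determines a representation $V$ of a reductive group $L$, and the flip exists precisely when $V$ is {\em prehomogeneous}, that is, has an open orbit.

The reason is that an elephant has the same discrete invariants as a principal bundle on an elliptic curve. Undoing a flip corresponds to replacing an unstable bundle by its generic extension. We compare the two operations through one integer, which counts crepant divisors on one side and automorphisms on the other. The proof uses neither equations for the flip nor the classification of Koll\'ar and Mori \cite{KM}. Section~\ref{s!fin} discusses earlier work and what remains open.

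\tableofcontents

\section{Introduction}

We work with complex analytic spaces that are projective over a germ $o\in Y$ of a normal 3-fold. A {\em Mori flip} is a pair of small morphisms $X\to Y\leftarrow X^+$ with $X$ terminal and with $-K_X$ and $K_{X^+}$ ample. For any small $X^+\to Y$ we call $X=\Proj\bigoplus_{n\ge0}\Oh_Y(-nK_Y)$ the {\em antiflip}. In general it is not terminal.

\subsection{Main results and plan}

Let $S^+\in|-K_{X^+}|$ be a {\em Du Val elephant}: a surface with Du Val singularities that meets the fibre over $o$. Its image $S_Y\subset Y$ is a Du Val singularity, say with root system $\Phi$ and weight lattice $\Lambda$. We get $S^+$ from the minimal resolution of $S_Y$ by contracting the curves of a set $J$ of simple roots. The restriction of $K_{X^+}$ to $S^+$ is a Weil divisor class $\la\in\Lambda/\Z J$. We call $\tau=(\Phi,J,\la)$ the {\em type} of $X^+$. The antiflip has a type in the same way.

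Let $G$ be the adjoint group with root system $\Phi$. Let $P=MU$ be the parabolic subgroup whose Levi factor $M$ has simple roots $J$ and whose radical $U$ consists of negative roots. Since $\pi_1(M)=\Lambda/\Z J$, we may view $\la$ as the degree of an $M$-bundle on a fixed elliptic curve $\Gamma$. Let $\eta$ be a polystable bundle of this degree with as many automorphisms as possible, twisted by a general bundle of degree zero for the centre of $M$ (see \ref{ss!sym} for the precise choice). Set
\begin{equation}\label{eq!LV}
L=(\Aut\eta)^0 \quad\hbox{and}\quad V=H^1(\Gamma,\fu_\eta).
\end{equation}
Both can be read off the root system. For example, if $X^+$ is smooth then $\la$ is a weight, which defines a grading $\fg=\bigoplus\fg_j$, and
\[
L=M,\qquad V=\fg_{-1}\oplus\fg_{-2}^{\oplus2}\oplus\fg_{-3}^{\oplus3}\oplus\cdots.
\]

We call a terminal point {\em moderate} if it is smooth or, in coordinates $x,y,z,t$, one of
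\begin{equation}\label{eq!mod}
(xy=z^r+t^k)\subset\tfrac1r(a,-a,1,0),\qquad
(xz=y^2+t^{2m+1})\subset\tfrac14(1,3,1,2).
\end{equation}
The word is Kawamata's \cite{Kaw} for the first series, which includes all terminal quotient singularities. Every $X^+$ becomes moderate after a small deformation that fixes $S^+$ and its type.

\begin{theorem}[Main Theorem]\label{th!main}
Let $X^+\to Y$ be small, with $X^+$ moderate and $K_{X^+}$ nef. Suppose that it has a Du Val elephant, of type $\tau$.
\begin{enumerate}
\item[(a)] The antiflip $X$ is terminal if and only if $L$ has an open orbit on $V$.
\item[(b)] In that case the open orbit defines a $G$-bundle on $\Gamma$. Its Harder--Narasimhan type is the type of $X$, and its automorphism group has the Lie algebra of the generic stabiliser.
\item[(c)] Every type with $\la$ nef is the type of such an $X^+$.
\end{enumerate}
\end{theorem}

For one curve we need no assumption on the singularities.

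\begin{theorem}[Classification Theorem]\label{th!cl}
The types of $X^+$ that occur for Mori flips with irreducible flipped curve, together with any Du Val elephant, are exactly the prehomogeneous types with one curve of positive degree. They are listed in Table~\ref{t!one}: a Kronecker series for $A_n$, five series for $D_n$, four cases for $E_6$, one for $E_7$ and none for $E_8$.
\end{theorem}

This applies to every flip with irreducible flipping curve, since then a Du Val elephant exists and the flipped curve is irreducible (\cite{KM}, Theorems~1.7 and~13.5).

\begin{cor}\label{c!all}
For any Mori flip with a Du Val elephant, the germ of $X^+$ along each flipped curve has a type in Table~\ref{t!one}, and $\dim V\le\dim L$.
\end{cor}

Section~\ref{s!mod} constructs the numerical invariant, and Section~\ref{s!bun} its counterpart for bundles. Section~\ref{s!cl} classifies the prehomogeneous types with one curve. Section~\ref{s!pf} proves the theorems by induction on the rank of $\Phi$.

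\subsection{Extended example}\label{ss!ex}

Take $\Phi=D_5$, with simple roots $\al_i=e_i-e_{i+1}$ for $i\le4$ and $\al_5=e_4+e_5$. Let $J=\{\al_1,\al_2,\al_4\}$ and $\la=(\half,\half,\half,\half,\half)$. Then $X^+$ is smooth and has two curves, with $K\cdot C_3=0$ and $K\cdot C_5=1$. The group $L=\GL_3\times\GL_2$ acts on $V=\Wd\C^5$. The number to watch is $\chi=\dim L-\dim V=3$.

The antiflip of $C_5$ is the inverse of Francia's flip. It contracts $C_5$ on the elephant and creates a point of index 2, after which $K\cdot C_3=\half$. On $V$, this step fixes a nonzero component in $\Wd\C^2$. That leaves $\GL_3\times\SL_2$ acting on $\Wd\C^3\oplus\C^3\otimes\C^2$, and $\chi$ is still $3$.

To antiflip $C_3$ we first deform the elephant from $D_5$ to the $A_4$ with roots $\ep_ie_i-\ep_je_j$, where $\ep=(1,1,-1,1,-1)$. The representation becomes that of a triangular quiver with the real Schur root $(2,1,1)$ as dimension vector. By induction, the antiflip of the deformed 3-fold has a single point of index~5 on its elephant. Specialising back gives a model of $Y$ whose elephant has a point of index 5 on a curve $C$ with $-K\cdot C=\frac15$.

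This limit might have an exceptional divisor or a nonterminal point. However, its type has $\chi=1+2=3$, and Section~\ref{s!mod} shows that each offending divisor would raise $\chi$ by at least $2$. So the limit is small and terminal. We obtain a flipping contraction with two curves, one of which has the invariants of type IC of \cite{KM}. The same two steps work for $\GL_k\times\GL_b$ acting on $\Wd\C^{k+b}$, for every odd $k$ and even $b\ge2$.

\section{Crepant models of Du Val pairs}\label{s!mod}

\subsection{Models and their types}

A {\em Du Val pair} is a germ $o\in S_Y\subset Y$ such that $K_Y+S_Y$ is Cartier and plt, and $Y$ is smooth along $S_Y\setminus o$. By adjunction $S_Y$ is Du Val or smooth. By inversion of adjunction, the contractions in the introduction give Du Val pairs. A divisor over $Y$ is {\em crepant} if its discrepancy for $K_Y+S_Y$ is zero.

A {\em model} is a projective birational morphism $X\to Y$ from a normal 3-fold with $K_X$ $\Q$-Cartier, that extracts only crepant divisors and is an isomorphism near $S_Y\setminus o$. Write $S\subset X$ for the birational transform of $S_Y$. Then $K_X+S\sim0$ is plt, and $S$ is a crepant partial resolution of $S_Y$. The different is zero, so $X$ is smooth at the general point of each curve of $S$.

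Replacing a small multiple of $S_Y$ by another divisor in its class makes the pair klt. We can therefore use contractions, minimal models and finite generation; see \cite{Fu1} for the analytic statements and \cite{Fu2} for inversion of adjunction. In particular the antiflip exists.

For a crepant divisor $E$ centred at $o$, let $a_X(E)\ge0$ be its multiplicity in the pullback of $S$. This is also its discrepancy for $K_X$. Let $c(X)$ be the number of such $E$ with $a_X(E)=0$. If $Y\setminus o$ is smooth and $X\to Y$ is an isomorphism over it, then
\begin{equation}\label{eq!c0}
c(X)=0\iff X\hbox{ is small over $Y$ and terminal.}
\end{equation}
By the negativity lemma, the antiflip $X$ satisfies
\begin{equation}\label{eq!neg}
a_X\le a_{X'}\quad\hbox{for any model $X'$ that is small or has $K_{X'}$ nef.}
\end{equation}

Every model has a type $\tau=(\Phi,J,\la)$. Let $C_i$ be the curves of the minimal resolution $\widehat S$ of $S_Y$. We identify a divisor $D$ on $\widehat S$ with the weight having $(D,\al_i)=D\cdot C_i$, so that $C_i$ is $-\al_i$. Let $\Phi_J$ be the root system spanned by $J$, and $\lb$ the projection of $\la$ orthogonal to $J$. Then $\lb$ is the pullback of $K_X$ to $\widehat S$. As usual $\rho$ is half the sum of the positive roots, and $W$ is the Weyl group.

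\subsection{Moderate points}

The singular points $Q\in S$ correspond to the components $\Phi_Q$ of $\Phi_J$. On the index one cover of $Q\in X$, the preimage of $S$ is a normal Cartier divisor $(z=0)$. It is the cyclic cover of $Q\in S$ defined by $\la$. Hence
\begin{equation}\label{eq!loc}
X=\bigl(f(x,y,t)+z\,g(x,y,z,t)=0\bigr)/\mu_r,\qquad S=(z=0),
\end{equation}
where $r$ is the order of $\la$ in the local class group and $z$ has weight $1$. The cyclic covers of Du Val singularities are well known (\cite{Re}, 4.10), and appear in Table~\ref{t!pts}. A superscript $(r)$ gives the order of the class, and $v$, $s$ denote the vector and spinor classes. We allow $D_2=2A_1$ and $D_3=A_3$; thus $D_2^s=A_1+A_1^{(2)}$ and $D_3^s=A_3^{(4)}$. The last two columns are explained in \ref{ss!sym}.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|l|c|c|l|l|}
\hline
\hbox{point} & r & f & \hbox{weights of }x,y,t & g_0 & \Phi_0 & \fl_Q\\
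\hline
A_n,D_n,E_n & 1 & \hbox{Du Val equation} & & 1 & \emptyset & \fg(\Phi_Q)\\
A^{(r)}_{kr-1} & r & xy+t^k & a,-a,0 & z^{r-1} & kA_{r-1} & \fsl_k\\
D_n^v & 2 & x^2+y^{2n-4}+t^2 & 1,1,0 & y & 2A_1 & \fso_{2n-3}\\
D_{2k}^s & 2 & x^2+y^2t+t^k & 1,1,0 & y & kA_1 & \fsp_{2k}\\
E_7^{(2)} & 2 & x^2+y^4+t^3 & 1,1,0 & y & 3A_1 & \mathfrak f_4\\
E_6^{(3)} & 3 & x^3+y^3+t^2 & 2,1,0 & x & 2A_2 & \fg_2\\
D_{2m+3}^s & 4 & x^2+y^2+t^{2m+1} & 1,3,2 & z & A_3+mA_1 & \fsp_{2m}\\
\hline
\end{array}
\]
\caption{The singular points of an elephant}\label{t!pts}
\end{table}

\begin{lem}\label{l!mod}
Replacing $g$ by $g+\ep g_0$ makes \eqref{eq!loc} moderate for small $\ep\ne0$. Being moderate is an open condition in $\Q$-Gorenstein families.
\end{lem}

\begin{proof}
Consider the condition that the Tjurina algebra of $f+zg$ has no nonzero element of weight $\operatorname{wt}f-1$. It says that the $\mu_r$-invariant part of $\mathcal Ext^1(\Omega^1,\om)$ on the cover vanishes, so it is intrinsic and open. It holds for \eqref{eq!mod}. Conversely, it forces the following.
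\begin{itemize}
\item For $r=1$, we have $g(0)\ne0$.
\item For $A^{(r)}_{kr-1}$, write the equation as $xy=\varphi(z^r,t)$. Then $k=1$ or $z^r$ occurs in $\varphi$.
\item In the next three rows, the quadratic part in $x,y,z$ is nondegenerate.
\item For $E_6^{(3)}$ the monomial $xz$ occurs.
\item For $D^s_{2m+3}$ the quadratic part in $x,z$ is nondegenerate.
\end{itemize}
In each case the equivariant Morse lemma shows that the point is moderate. These properties hold for $g+\ep g_0$.
\end{proof}

\subsection{Families of models}

A {\em subtype} of $\tau$ is a pair $(\Psi,\la)$, where $\Psi$ is the intersection of $\Phi$ with a linear subspace and $\la\in\Lambda$ is a representative of the given class with
\[
\la-\lb\in\Q\cdot(\Psi\cap\Phi_J).
\]
Each component of $\Psi$ is then a type: take the induced positive roots, the simple roots lying in $\Phi_J$, and the restriction of $\la$.

Let $\nu$ be the projection of $\la$ orthogonal to $\Psi$. Choose $w\in W$ with $w\nu$ antidominant, and let $J'$ be the set of simple roots orthogonal to $w\nu$. We define
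\begin{equation}\label{eq!quot}
\tau/\Psi=(\Phi,J',w\la).
\end{equation}

\begin{lem}[Gluing]\label{l!glue}
Let $X$ be a small model, smooth at all but finitely many points of its exceptional curve $C$. Suppose given a deformation $\sS$ of $S$ over a smooth germ, and at each singular point of $S$ a deformation of \eqref{eq!loc} that induces $\sS$. Then these come from a deformation $(\sX,\sS)$ of $(X,S)$, which blows down to a deformation of $Y$.
\end{lem}

\begin{proof}
We follow \cite{Mo1}, \S1b. Choose finitely many points of $C$, with one on each component, including the singular points of $X$, $S$, $C$ and the isolated points of $S\cap C$. Near these use the given deformations, or trivial ones. The complement in $C$ of small discs round the points has a Stein neighbourhood. Over it $\sS$ is trivial, and we use the trivial deformation of $X$. Each overlap is a smooth Stein neighbourhood of an annulus, so by lifting vector fields the trivialisation of $\sS$ there extends to the local deformation of $X$. Glue by these extensions; there are no triple overlaps. The contraction extends since the first direct image of $\Oh_X$ vanishes (\cite{KM}, 11.4).
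\end{proof}

\begin{lem}[Specialisation]\label{l!spec}
Let $(\sY,\sS_Y)$ be a flat deformation of a Du Val pair over a smooth germ $B$, with $K_\sY+\sS_Y$ Cartier. Let $\sX\to\sY$ be a projective birational morphism from a normal space with $K_\sX$ $\Q$-Cartier. Suppose that it extracts only crepant divisors and is an isomorphism near $S_Y\setminus o$. Then $(\sX,\sS)$ is a flat family whose central fibre is a model.
\end{lem}

\begin{proof}
We cut $B$ by one hyperplane $H$ at a time. By inversion of adjunction, applied upwards from the central fibre, $(\sY_H,\sS_{Y,H})$ is plt and $(\sY,\sS_Y+\sY_H)$ is log canonical. The only log canonical centres are the two divisors and their intersection. Indeed, the pair stays log canonical on adding a small multiple of any Cartier divisor not containing that intersection.

The morphism is an isomorphism at the general points of these centres. Thus $(\sX,\sX_H)$ is plt, and $\sX_H$ is normal and irreducible. By adjunction $\sX_H\to\sY_H$ again satisfies the hypotheses. Finally $\sS$ is a $\Q$-Cartier divisor on a klt space, so it is Cohen--Macaulay and its fibres are reduced.
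\end{proof}

The central fibre may have exceptional divisors even when $\sX\to\sY$ is small. By \eqref{eq!neg} this cannot happen if $K_\sX$ is ample and $Y$ has terminal antiflip. So Mori flips commute with deformations of $X$, as in \cite{KM}, \S11.

Recall Brieskorn's theory, in the form given in \cite{KaM}. The versal deformation of $S_Y$ has base $\fh/W$, and that of the partial resolution $S$ has base $\fh/W_J$. Over $\fh$ there is a simultaneous resolution, with Picard group $\Lambda$, and the different resolutions are related by $W$. Over $u\in\fh$, the singularities of the fibre of $\sS_Y$ are given by the system $\Phi_u$ of roots vanishing at $u$, and those of the fibre of $\sS$ by $\Phi_u\cap\Phi_J$. We always assume that $\sS_Y$ comes from a map $\pi\colon B\to\fh$. For a disc $B$ this holds after a finite base change.

\begin{lem}[Types in families]\label{l!fam}
Let $\sX$ be as in Lemma~\ref{l!spec}, with central fibre of type $\tau$. Choose $\pi$ in its $W$-orbit so that it induces $\sS$, and let $\Psi$ be the set of roots vanishing on $\pi(B)$.
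\begin{enumerate}
\item[(i)] There is a subtype $(\Psi,\la)$ of $\tau$ such that the types of the fibre $X_u$ are the components of $(\Phi_{\pi(u)},\la)$. In particular, if $S_Y$ is fixed then so is the type.
\item[(ii)] The $W$-orbit of $(\pi,\ \la\bmod\Z\Psi)$ depends only on $(\sY,\sS_Y)$. If the elephant of the antiflip of the general fibre contains no complete curve, then the anticanonical model of $\sY$ has central fibre of type $\tau/\Psi$.
\item[(iii)] If $X$ is small and terminal, each subtype $(\Psi,\la)$ of its type comes from a deformation of $X$ over $B=\Psi^\perp\subset\fh$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Represent $K_\sX|_\sS$ by a Weil divisor. Let $\la$ be the class of its birational transform on the simultaneous resolution. Its pullback has class $\lb$. The difference is supported on exceptional divisors, and their classes span $\Psi\cap\Phi_J$.

(ii) The class $\la\bmod\Z\Psi$ is the restriction of $K_\sY$ to $\sS_Y$. For the anticanonical model, the hypothesis says that $\Psi\subset\Phi_J$, so that $\lb=\nu$. Since $-K$ is ample, $\nu$ is antidominant and $J$ consists of the simple roots orthogonal to it.

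(iii) On the family $\sS$ over $\Psi^\perp$ the class $\la$ is $\Q$-Cartier, by the definition of subtype. Its local cyclic covers are canonical, hence Cohen--Macaulay. They are therefore equivariant deformations $f_u$ of $f$. Apply Lemma~\ref{l!glue} to $f_u+zg$. The class $K_\sX|_\sS-\la$ is Cartier and trivial on $S$, so it is trivial.
\end{proof}

\subsection{Counting crepant divisors}

A Du Val pair has infinitely many crepant divisors, but they are easy to enumerate. Take a log resolution $\widetilde Y$ that dominates the model $X$, is an isomorphism near $S_Y\setminus o$, and has a divisor as fibre over $o$. On the transform $\widetilde S$ of $S_Y$, each $C_i$ lies on a unique exceptional divisor $F_i$. By adjunction $F_i$ is crepant, and the other exceptional curves of $\widetilde S$ lie on divisors of positive discrepancy.

A crepant divisor over $o$ that is not on $\widetilde Y$ must thus have centre one of the $C_i$. It is the monomial valuation $E_{i,n}$ with weights $(n,1)$ on $(\widetilde S,F_i)$, for some $n\ge1$, and
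\[
a_X(E_{i,n})=n+a_X(F_i).
\]
So there are $\rk\Phi$ infinite towers and finitely many other divisors. Summing over all of them gives
\begin{equation}\label{eq!reg}
\sum_E\exp(-\ep\,a_X(E))=\Bigl(\frac1\ep-\frac12\Bigr)\rk\Phi+\sigma(X)+O(\ep),
\end{equation}
where $\sigma(X)$ is the number of crepant divisors on $\widetilde Y$ over $o$, minus $\sum_ia_X(F_i)$.

Each singular point $Q\in S\subset X$ is itself a Du Val pair and a model of itself, so it has an invariant $\sigma(Q)$. Define
\begin{equation}\label{eq!chiX}
d(Q)=\rk\Phi_Q-2\sigma(Q),\qquad
\chi(X)=(\rk\Phi-|J|)+\sum_Qd(Q)-2(\rho,\lb).
\end{equation}

\begin{prop}\label{p!inv}
The number $\chi(X)-2c(X)$ is the same for all models of a Du Val pair.
\end{prop}

\begin{proof}
Sort the divisors in \eqref{eq!reg} by their centres on $X$. Those with centre not contained in $S$ contribute $c(X)$. A curve of $S$ is the centre of one tower with $a_X=1,2,\dots$, which contributes $0$. At a smooth point of $S$ the 3-fold is smooth, and no crepant divisor has that centre. Thus $\sigma(X)=c(X)+\sum\sigma(Q)$, and
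\[
\chi(X)-2c(X)=\rk\Phi-2\sigma(X)-2(\rho,\lb).
\]
Now use one $\widetilde Y$ for two models $X$ and $X'$. Restrict the pullbacks of their canonical classes to $\widetilde S$ and push them down to $\widehat S$. We get
\[
\lb-\lb'=\sum_i\bigl(a_X(F_i)-a_{X'}(F_i)\bigr)\al_i.
\]
Since $(\rho,\al_i)=1$, it follows that $(\rho,\lb-\lb')=\sigma(X')-\sigma(X)$.
\end{proof}

For a type $\tau$, set $\fl=\C^{\rk\Phi-|J|}\oplus\bigoplus_Q\fl_Q$, with $\fl_Q$ as in Table~\ref{t!pts}, and
\begin{equation}\label{eq!chit}
\chi(\tau)=\dim\fl-2(\rho,\lb).
\end{equation}
Put $\chf(\tau)=\chi(\tau)-2m$ if $\tau$ has a point $D^s_{2m+3}$ with $m\ge1$, and $\chf(\tau)=\chi(\tau)$ otherwise. For subtypes we sum over the components.

\begin{prop}\label{p!d}
We have $d(Q)\le\dim\fl_Q$, and $d(Q)\le\dim\fl_Q-2m$ for $D^s_{2m+3}$. The relevant bound is attained if $Q\in X$ is moderate. Hence any model of type $\tau$ has $\chi(X)\le\chf(\tau)$, with equality if it is moderate along $S$.
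\end{prop}

\begin{proof}
Suppose first that $Q$ is moderate. We use induction on $\rk\Phi_Q$ and the standard weighted blowups $X'\to X$ (see \cite{Ha}). Each has one exceptional divisor $E$, which is crepant, and $X'$ is again moderate. Write $K_{X'}=bE$, and let $Z$ be the pullback of $bE$ to $\widehat S$, written as a positive combination of simple roots. Since $c(X')=1$, Proposition~\ref{p!inv} gives
\begin{equation}\label{eq!bl}
d(Q)=n'+\sum d(Q')+2(\rho,Z)-2,
\end{equation}
where $S'$ has $n'$ complete curves and singular points $Q'$. Let $\theta$ be the highest root of $\Phi_Q$ and $h$ the Coxeter number, so that $(\rho,\theta)=h-1$.

{\em Index $1$.} Blow up the point. Then $Z=2\theta$, and the singularities of $S'$ are given by $\theta^\perp$, which has $4h-6$ fewer roots than $\Phi_Q$. By \eqref{eq!bl}, $d(Q)=\rk\Phi_Q+|\Phi_Q|$.

{\em Type $A^{(r)}_{kr-1}$.} Use \eqref{eq!mod} with $S=(z=0)$, and the weights $\frac1r(a,r-a,1,r)$ with $0<a<r$. Then $b=\frac1r$. For $k\ge2$, the surface $S'$ has two curves and the points $A^{(a)}_{a-1}$, $A^{(r)}_{(k-1)r-1}$ and $A^{(r-a)}_{r-a-1}$. For $k=1$ it has one curve and the two outer points. The coefficients of $Z$ rise linearly to $\frac1r$ at node $a$, stay constant, and fall linearly from node $(k-1)r+a$. Thus $2(\rho,Z)=2k-1$ and $d(Q)=k^2-1$.

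{\em The other points of index $2$.} The same blowup is now the blowup of the maximal ideal, so $Z=\half\theta$ and $n'=1$. The classes at the new points come from a weight in the given class whose projection is $-\half\theta$. We take a weight of the vector, spinor or 56-dimensional representation, and find
\[
\begin{array}{ll}
D_n^v\leadsto A_1^{(2)}+D_{n-2}: & d=\dim\fso_{2n-4}+2n-4=\dim\fso_{2n-3},\\[2pt]
D_{2k}^s\leadsto A_1+D^s_{2k-2}: & d=\dim\fsp_{2k-2}+4k-1=\dim\fsp_{2k},\\[2pt]
E_7^{(2)}\leadsto D_6^v: & d=36+16=52.
\end{array}
\]

{\em Type $E_6^{(3)}$.} Give $x,y,z,t$ in \eqref{eq!loc} the weights $\frac13(2,1,1,3)$. Then $X'$ has just two singular points, quotient points of index $3$ and $2$, and $S'\cap E$ is the single curve $y=z=0$. This forces the singularities of $S'$ to be $A_2^{(3)}+A_1^{(2)}+A_2$. Also $(Z,Z)=b^3E^3=\frac1{27}\cdot\frac92=\frac16$, so $Z=\frac16\om_4$ in Bourbaki's numbering. Hence $d=1+8+7-2=14$.

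{\em Type $D^s_{2m+3}$.} In the coordinates \eqref{eq!mod}, the linear part of the equation of $S$ involves both $x$ and $z$. Use the weights $\frac14(5,3,1,2)$. Then $X'$ has a quotient point of index 5 and, for $m\ge2$, a moderate point of index 2. The curve $S'\cap E=(z=0)$ is irreducible, so the singularities of $S'$ are $A_4^{(5)}+D^s_{2m-2}$. Here $(Z,Z)=\frac1{64}\cdot\frac{16}5$. Thus $Z=\frac1{10}(e_1+\dots+e_5)$ up to a diagram symmetry, and $2(\rho,Z)=2m$. Hence $d=\dim\fsp_{2m-2}+2m-1=\dim\fsp_{2m}-2m$.

Now let $Q$ be arbitrary; $X$ need not have an isolated singularity. Let $\sX$ be the family $g+\ep g_0$ over a disc $B$, and take a log resolution as above along $Q\times B$. After a base change, its crepant divisors $\mathcal E_1,\dots,\mathcal E_n$ over $Q\times B$ have irreducible general fibres. Run a $(K+\sS)$-minimal model program over $\sX$. It contracts the noncrepant divisors and is an isomorphism outside them. The result $\sX'$ therefore has a general fibre with smooth elephant and $c(X'_\ep)=n$.

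By Lemmas~\ref{l!spec} and~\ref{l!fam}, $X'_0$ is a model of $Q\in X$ of the same type, so $\chi(X_0')=\chi(X'_\ep)$. The restrictions of the $\mathcal E_j$ to $X_0'$ are linearly independent by the negativity lemma. So $c(X'_0)\ge n$, and
\[
d(Q)=\chi(X'_0)-2c(X'_0)\le\chi(X'_\ep)-2n.
\]
The right side is the value of $d$ at the moderate point.
\end{proof}

\section{Bundles on an elliptic curve}\label{s!bun}

\subsection{Symmetric bundles}\label{ss!sym}

Fix a type $\tau$. For a semistable $M$-bundle of degree $\la$, the irreducible $M$-submodule of $\fg$ containing a root $\al$ gives a semistable vector bundle of slope $(\al,\lb)$ \cite{RR}. In particular $\deg\fu=-2(\rho,\lb)$. With our conventions, Harder--Narasimhan reductions have $(\al_i,\lb)<0$ for all $\al_i\notin J$.

Up to conjugacy there is a smallest Levi subsystem $\Phi_0\subset\Phi_J$ such that $\la$ has a representative in $\lb+\Q\Phi_0$, and this representative is unique modulo $\Z\Phi_0$ (\cite{Fr}, Lemma~2.12). It is listed in Table~\ref{t!pts}. Its components have type $A_{r-1}$, with $\la$ of order $r$ on each. Let $M_0$ be the corresponding Levi subgroup. By Atiyah \cite{At}, it has stable bundles of degree $\la$.

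We use {\em polystable} for an $M$-bundle induced from one of these. Its automorphism group is reductive, with maximal torus the centre of $M_0$. So its roots are restrictions to $\Phi_0^\perp$ of roots of $M$. In the seven rows of Table~\ref{t!pts}, the restricted roots form the systems
\[
\Phi_Q,\quad A_{k-1},\quad B_{n-2},\quad C_k,\quad F_4,\quad G_2,\quad BC_m.
\]
Thus any polystable $\eta$ satisfies
\begin{equation}\label{eq!poly}
h^0(\fm_\eta)\le\dim\fl.
\end{equation}

Call $\eta$ {\em symmetric} if all the restricted roots occur, except that for $BC_m$ we ask for the subsystem $C_m$. Then $\Aut\eta$ has Lie algebra $\fl$. Symmetric bundles exist (compare \cite{BFM}). In the first six rows, induce a stable $\PGL_r$-bundle along the subgroup $\PGL_r$ centralising $\fl_Q$. In the last, use $(\C^2\otimes\C^{2m})\oplus\Wd\C^4$ with stable projective bundles of ranks 2 and~4.

In \eqref{eq!LV} we take $\eta$ to be a general central twist of a symmetric bundle. Then the summands of $\fu_\eta$ of degree zero have no cohomology. If $\la$ is nef, we get $H^0(\fu_\eta)=0$. By Riemann--Roch, the character of $V$ is the restriction to $L\subset M$ of
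\begin{equation}\label{eq!char}
\sum_{\al>0}(\al,\lb)\,e^{-\al},
\end{equation}
and $\chi(\tau)=\dim L-\dim V$. We say that $\tau$ is prehomogeneous if $V$ is. We write $L$ up to isogeny and $V$ up to duality.

\subsection{Rigid extensions}

For a $P$-bundle $\xi$ with Levi bundle $\eta$, let $\xi_G$ be the induced $G$-bundle and set
\[
N(\xi)=\coker\bigl(H^0(\fm_\eta)\to H^1(\fu_\xi)\bigr).
\]
Call $\xi$ {\em rigid} if $N(\xi)=0$. The sequence $0\to\fu\to\fp\to\fm\to0$ gives
\begin{equation}\label{eq!N}
\dim N(\xi)=h^0(\fp_\xi)-h^0(\fm_\eta)-\deg\fu.
\end{equation}
For symmetric $\eta$ this is $h^0(\fp_\xi)-\chi(\tau)$.

When $H^0(\fu_\eta)=0$, the $P$-bundles with Levi bundle $\eta$ are parametrised by an affine space $H^1(\Gamma,U_\eta)$ \cite{FM}. The group $\Aut\eta$ acts on it, and $N(\xi)$ is the normal space to the orbit of $\xi$. The origin is fixed, with tangent space $H^1(\fu_\eta)$. The action of a reductive group can be linearised near a fixed point. Hence {\em a nef type is prehomogeneous if and only if a rigid $\xi$ exists}. If $\la$ is ample, this holds for every symmetric $\eta$, with no need for a general twist.

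\begin{lem}\label{l!dual}
If $\xi$ is rigid then $H^0(\fp_\xi)=H^0(\fg_\xi)$.
\end{lem}

\begin{proof}
The map $H^1(\fu)\to H^1(\fp)$ is zero. Its Serre dual under the Killing form is $H^0(\fg/\fu)\to H^0(\fg/\fp)$. So every section of $\fg$ vanishes in $\fg/\fp$.
\end{proof}

Call a type {\em elementary} if $\Phi$ has type $A$, the class $\la$ is ample, $V$ is prehomogeneous and $\chi=0$. We allow the type $A^{(r)}_{r-1}$ with no curves. By Lemma~\ref{l!dual}, the rigid bundle of an elementary type has $H^0(\fg_\xi)=0$. So $\xi_G$ is stable, with degree prime to its rank \cite{At}.

\begin{lem}\label{l!ind}
Let $\tau$ be ample and $\eta$ symmetric. Suppose that $(\Psi,\la)$ is a subtype whose components are all elementary, and put $\tau'=\tau/\Psi$. Let $G_\Psi\subset G$ be the Levi subgroup with roots $\Psi$. Then there is a $P$-bundle $\xi$ over $\eta$, induced from a rigid $(P\cap G_\Psi)$-bundle, such that $\xi_G$ is induced from a polystable bundle of type $\tau'$. Moreover,
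\begin{equation}\label{eq!ind}
\dim N(\xi)=h^0(\fp_\xi)-\chi(\tau)\le h^0(\fg_\xi)-\chi(\tau)\le\chi(\tau')-\chi(\tau).
\end{equation}
\end{lem}

\begin{proof}
After conjugating in $M$ we have $\Phi_0\subset\Psi\cap\Phi_J$. So $\eta$ reduces to a symmetric $(M\cap G_\Psi)$-bundle. Its degree is $\la$, because a degree is determined by its slope and its image in $\pi_1(M)$. Take its rigid extension. The associated $G_\Psi$-bundle is stable of slope $\nu$, so it induces a polystable bundle of type $\tau'$. The last inequality in \eqref{eq!ind} follows from \eqref{eq!poly} and Riemann--Roch.
\end{proof}

\section{Classification of types with one curve}\label{s!cl}

\begin{table}[ht]
\footnotesize
\[
\renewcommand{\arraystretch}{1.5}
\renewcommand{\arraycolsep}{3.5pt}
\begin{array}{|r|l|l|c|l|l|l|c|}
\hline
& \Phi & \hbox{points of }\tau & K\cdot C^+ & L & V & \hbox{points of }\tau' & -K\cdot C\\
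\hline
1 & A_n & A^{(r_i)}_{k_ir_i-1},\ i=1,2 & \frac\de{r_1r_2} & (\GL_{k_1}\times\GL_{k_2})/\Gm & (\C^{k_1}\otimes\C^{k_2})^{\oplus\de} & A^{(R_i)}_{l_iR_i-1} & \frac\de{R_1R_2}\\
\hline
2 & D_n & D_{n-1} & 1 & \Gm\times\SO_{2n-2} & \C^{2n-2} & D_n^v & \\
3 & D_n,\ n\hbox{ odd} & A_{n-1} & 2 & \GL_n & (\Wd\C^n)^{\oplus2} & A^{(n)}_{n-1} & \frac2n\\
4 & D_n,\ n\hbox{ even} & A_{n-1} & 1 & \GL_n & \Wd\C^n & D_n^s & \\
5 & D_{k+b} & A_{k-1},\ D_b^s & \frac12 & \GL_k\times\Sp_b & \Wd\C^k\oplus\C^k\otimes\C^b & A^{(p)}_{p-1},\ D^s_{k+b-p} & \frac1{2p}\\
6 & D_{b+3} & A_2^{(3)},\ D_b^s & \frac16 & \Gm\times\Sp_b & \C\oplus\C^b & D^s_{b+3} & \\
\hline
7 & E_6 & D_5 & 1 & \Gm\times\Spin_{10} & \C^{16} & D_5^v & \frac12\\
8 & E_6 & D_5 & 2 & \Gm\times\Spin_{10} & \C^{16}\oplus\C^{16} & E_6^{(3)} & \\
9 & E_6 & D_5^v & \frac12 & \Gm\times\Spin_7 & \C^8 & E_6^{(3)} & \\
10 & E_6 & A_1^{(2)},\ A_4 & \frac12 & \GL_5 & \Wd\C^5\oplus{\textstyle\bigwedge^4}\C^5 & A_1,\ A_4^{(5)} & \frac15\\
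\hline
11 & E_7 & E_6 & 1 & \Gm\times E_6 & \C^{27} & E_7^{(2)} & \\
\hline
\end{array}
\]
\caption{The prehomogeneous types $\tau$ with one curve, and the types $\tau'$ of the antiflips of their moderate models. A blank means that the elephant of the antiflip contains no complete curve. In row~1, $k_1^2-\de k_1k_2+k_2^2>0$; the $l_i$ and $R_i$ are defined in \ref{ss!rows}, and there is no curve if $l_1l_2=0$. In rows 5 and 6, $b$ is even, with $b\ge2$ in row~6. In row~5, $k$ is odd and $p=2\min(k,b)+1$; double $K\cdot C^+$ if $b=0$, and double $K\cdot C$ if $p=k+b$.}\label{t!one}
\end{table}

\begin{prop}\label{p!tab}
An ample type $\tau$ with one curve is prehomogeneous if and only if it is in Table~\ref{t!one}, up to diagram symmetry. Each such $\tau$ has a subtype $(\Psi,\la)$ with elementary components such that $\tau/\Psi$ is the listed type $\tau'$, and $\chf(\tau')=\chf(\tau)$.
\end{prop}

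\subsection{The listed types}\label{ss!rows}

We exhibit the subtypes, working up to $W$. Except in row~6, we find $\chi(\tau')=\chi(\tau)$. Then Lemma~\ref{l!ind} shows that $\tau$ is prehomogeneous, and that the rigid $\xi$ has $\xi_G$ induced from a {\em symmetric} bundle of type $\tau'$.

{\em Row 1.} Every ample type $A_n$ with one curve has this form, with $V$ a representation space of the Kronecker quiver with $\de$ arrows. Put $q=k_1^2-\de k_1k_2+k_2^2=\chi(\tau)+1$. By Kac \cite{Kac}, there is an open orbit if and only if $q>0$. In that case $(k_1,k_2)=l_1\be_1+l_2\be_2$ with $l_i\ge0$, for two consecutive terms $\be_1,\be_2$ of
\[
(0,1),\ (1,\de),\ (\de,\de^2-1),\ \dots
\]
or of its mirror image. Each $\be_i$ has $q=1$, so defines an elementary component $A_{R_i-1}$ with $R_i=\be_i\cdot(r_1,r_2)$. Take $l_i$ of each. Since $\det(\be_1,\be_2)=\pm1$, the two slopes differ by $\de/R_1R_2$. Hence $\chi(\tau')=l_1^2+l_2^2+\de l_1l_2-1=q-1$.

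{\em Rows 2, 4 and 11.} Here $\la$ is half the sum of $2$, $n/2$ or $3$ orthogonal roots, and these give $\Psi$. Thus $\nu=0$. The common value of $\chi$ is $\dim\fso_{2n-3}$, $\dim\fsp_n$ or $52$.

{\em Row 3.} Here $\la=(1,\dots,1)$. Take $\Psi=\{\ep_ie_i-\ep_je_j\}$, where the signs $\ep_i$ have sum~$1$. This is row~1 with $\de=2$ and $k_1-k_2=1$. We get $\nu=\ep/n$ and $\chi=n$.

{\em Row 5.} Here $\la=(\half,\dots,\half)$. Choose $k'=\min(k,b+1)$ of the first $k$ coordinates, with signs $\ep_i$ of sum $1$. Choose $b'=\min(b,k+1)$ of the last $b$, with signs of sum $0$. On these $p=k'+b'$ coordinates take the roots $\ep_ie_i-\ep_je_j$. Pair off the remaining coordinates within each group, and add the roots $\pm(e_i+e_j)$ for the pairs.

The component $A_{p-1}$ gives the acyclic triangular quiver with dimension vector $\half(k'+1,b',k'-1)$. This is a real root of nonzero defect, so it has an open orbit with only scalar automorphisms \cite{DR}. Thus the component is elementary, and $\nu=\ep/2p$. With $j=k+b-p=|k-b|-1$,
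\[
\chi(\tau')=1+\tfrac{j(j+1)}2+\tfrac{p-1}2+j=\tfrac{(k-b)^2+k+b}2=\chi(\tau).
\]

{\em Row 7.} Take $\la=\om_1$, and let $\Psi$ be given by two orthogonal roots of degree~1. Then $2\nu$ is a weight of squared length $\frac43$, hence minuscule, and $\chi=30$.

{\em Rows 8 and 9.} Take the Levi subsystem $\Psi=2A_2$. Its span contains nine weights of the 27-dimensional representation, forming the tensor product of two triples. Let $\om$ and $\om'$ be two of them that differ in both factors. In row~8 take $\la=2\om$; each component is row~1 with $\de=2$ and $(k_1,k_2)=(1,2)$. In row~9 take $\la=-\om'$ and $\lb=\half\om$; each component has $\de=k_1=k_2=1$. In both rows $\nu=0$ and $\chi=14$.

{\em Row 10.} Take the subtype of row~5 with $(k,b)=(3,2)$ inside $D_5=\om_1^\perp$. Add $\pm\frac14\om_1$ to $\la$ and $\lb$, so as to make $\la$ a weight of $E_6$. Then $2\lb$ and $5\nu$ are weights of squared length $\frac{10}3$, so each is conjugate to $\om_3$ or $\om_5$. This gives the listed types, with $\chi=10$.

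{\em Row 6.} Here $\la=(\half,\half,-\half,\half,\dots,\half)$. Let $\Psi$ be the sum of $D_3$ on the first three coordinates and the $A_1$ with roots $e_4+e_5,\ e_6+e_7,\dots$. The component $D_3$ is row~1 with $\de=k_1=k_2=1$. Thus $\nu=0$ and $\chf(\tau')=\dim\fsp_b-b=\chi(\tau)$.

In this row the open orbit is visible: it is that of $(1,v)\in\C\oplus\C^b$ with $v\ne0$. The points $(1,v)$ give an $\Sp_b$-equivariant family of $G$-bundles $\gamma_v$. Here $\gamma_0$ is the bundle of Lemma~\ref{l!ind}, and it is symmetric because $\Sp_b$ fixes it. For $v\ne0$ the bundle $\gamma_v$ is semistable. By Lemma~\ref{l!dual}, its automorphism group has the Lie algebra of the stabiliser of $v$ in $\Sp_b$.

\subsection{There are no others}

The centre of $L$ is one-dimensional. So if $V$ is prehomogeneous, $[L,L]$ cannot have two algebraically independent invariants on it.

\paragraph{Type $D_n$}
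Let the curve be node $a$, with $b=n-a\ne1$, so that $\lb=\mu(e_1+\dots+e_a)$. Let $r$ be the order of the class on $A_{a-1}$, and put $a=kr$ and $e=2r\mu$. By \eqref{eq!char}, $L=\GL_k\times L_b$ and
\[
V=(\Wd\C^k)^{\oplus e(r+1)/2}\oplus(S^2\C^k)^{\oplus e(r-1)/2}\oplus\C^k\otimes V_b.
\]
There are two cases. If $\la$ has integer coordinates then $e$ is even, $L_b$ is $\SO_{2b}$ or $\SO_{2b-3}$, and $V_b=(\C^{2b})^{\oplus e/2}$. Otherwise $e\equiv r\bmod2$, the group $L_b$ is $\Sp_b$ or $\Sp_{b-3}$ according to the parity of $b$, and $V_b=(\C^b)^{\oplus e}$. Assume that $V$ is prehomogeneous.

Suppose $r>1$. Two copies of $S^2\C^k$ would have an invariant ratio of determinants, so $(r,e)=(2,2)$ or $(3,1)$. The first two summands then have dimension greater than $k^2$ unless $k=1$. So $V=\C\oplus V_b$ with $b\ge2$, and $L_b$ has no invariant on $V_b$. This is row~6.

Suppose $r=k=1$. Then $V=V_b$ has at most one invariant, which gives row~2 or row~5.

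Now let $r=1$ and $k\ge2$. If $b=0$ then $e\le2$ by dimension. Pfaffians exclude $e=2$ with $k$ even, leaving rows 3, 4 and~5.

If $b\ge2$ and $e\ge2$, map $\C^k\otimes V_b$ to its $L_b$-invariant Gram matrices and vectors. The image has dimension at least $2k-1$ for even $e$, and at least $3(2k-3)$ for odd $e$. Together with the $e$ copies of $\Wd\C^k$ this exceeds $k^2$, which is impossible.

Finally let $e=1$ and $b\ge2$, and write $\psi\in\Wd\C^k$ for the first component. If $b$ is odd there are three $L_b$-invariant vectors $v_i\in\C^k$. The ratios of the $\psi^{(k-1)/2}\wedge v_i$, or of the $\psi^{k/2-1}\wedge v_i\wedge v_j$, are then nonconstant invariants of $L$. If $b$ and $k$ are even, so is the ratio of $\psi^{k/2-1}\wedge\psi'$ to $\psi^{k/2}$, where $\psi'$ is the Gram matrix. Only row~5 remains.

\paragraph{Type $E_n$}
Let the curve be node $j$, so that $\lb=\mu\om_j$ and $\dim V=\mu(2\rho,\om_j)$. The numbers $(2\rho,\om_j)$ are
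\begin{gather*}
E_6:\ 16,22,30,42,30,16,\qquad E_7:\ 34,49,66,96,75,52,27,\\
E_8:\ 92,136,182,270,220,168,114,58.
\end{gather*}
The classes $\la_Q$ at the points determine $L$. Since $(\la,\al_j)$ is an integer, they also determine $\mu\equiv\sum_Q(\la_Q,\om_Q)\bmod\Z$, where $\om_Q$ is the fundamental weight of $\Phi_Q$ at the node adjacent to $j$. The inequality $\dim V\le\dim L$ leaves rows 7--11 and the following cases. We write $V$ as a module over $[\fl,\fl]$, by dimensions, with $1^i$ for $i$ trivial summands.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|cccll|cccll|}
\hline
\Phi & j & \mu & [\fl,\fl] & V & \Phi & j & \mu & [\fl,\fl] & V\\
\hline
E_6 & 1 & \frac14 & \fsl_2 & 2+1^2 & E_7 & 6 & \frac12 & \fso_{10} & 16+10\\
E_6 & 2 & 1 & \fsl_6 & 20+1^2 & E_7 & 7 & \frac13 & \fg_2 & 7+1^2\\
E_6 & 4 & \frac16 & \fsl_3 & 3+3^*+1 & E_7 & 7 & 2 & \mathfrak e_6 & 27+27\\
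E_7 & 1 & \frac12 & \fso_9 & 16+1 & E_8 & 1 & \frac12 & \fso_{11} & 32+11+1^3\\
E_7 & 1 & \frac12 & \fsp_6 & 14+1^3 & E_8 & 1 & 1 & \fso_{14} & 64+14+14\\
E_7 & 1 & 1 & \fso_{12} & 32+1^2 & E_8 & 7 & \frac12 & \mathfrak e_6 & 27+27^*+1^3\\
E_7 & 2 & 1 & \fsl_7 & 35+7^*+7^* & E_8 & 8 & \frac12 & \mathfrak f_4 & 26+1^3\\
E_7 & 3 & \frac12 & \fsl_6 & 15+15^*+1^3 & E_8 & 8 & 1 & \mathfrak e_7 & 56+1^2\\
E_7 & 4 & \frac16 & \fsl_4 & 4+6+4^*+1^2 & E_8 & 8 & 2 & \mathfrak e_7 & 56+56+1^4\\
E_7 & 5 & \frac13 & \fsl_5 & 10+5^*+5^*+5 & &&&&\\
\hline
\end{array}
\]}%
Each has two independent invariants. For $35+7^*+7^*$, a general 3-form defines a quadratic form, which we evaluate on the two vectors. For $16+10$ use the quadratic form on $10$ and the pairing $S^2(16)\otimes10\to\C$. In the other cases use trivial summands, dual pairings, and the quadratic or cubic forms. This proves Proposition~\ref{p!tab}. \qed

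\subsection{Admissible bundles}

Because of row~6 we need slightly more than symmetric bundles. Call $\eta$ {\em admissible} if each simple factor of its adjoint bundle is symmetric or is one of the $\gamma_v$.

\begin{cor}\label{c!adm}
Let $\tau$ be ample with one curve, and $\eta$ admissible. A rigid $P$-bundle $\xi$ over $\eta$ exists if and only if $\tau$ is in Table~\ref{t!one}. In that case $\xi_G$ is induced from an admissible bundle of type $\tau'$.
\end{cor}

\begin{proof}
It remains to treat an $\eta$ with a factor $\gamma_v$, where $v\ne0$. Then $\tau$ has a point $D^s_{b+3}$ with $b\ge2$ even, so it is not in the table. Let $v$ vary, keeping the other factors and the abelianisation of $\eta$ fixed. The spaces $H^1(\Gamma,U_{\eta_v})$ form a smooth irreducible variety over $\C^b$. A finite cover of $L$ acts on it, with a fixed point whose tangent space is $\C^b\oplus V$. The identity component of $\Aut\eta_v$ comes from the stabiliser of $v$. So a rigid $\xi$ would give an open orbit on this variety, hence on $\C^b\oplus V$, and hence on $V$. This contradicts Proposition~\ref{p!tab}.
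\end{proof}

\section{Proof of Theorems~\ref{th!main} and~\ref{th!cl}}\label{s!pf}

\subsection{Structure of the proof}

Call a small terminal model $X$ of type $\tau$ {\em generic} if $\chi(X)=\chf(\tau)$. Equivalently, it attains the bound of Proposition~\ref{p!d} at each point. Moderate models are generic. We prove two statements together, by induction on the rank of $\Phi$.

\begin{prop}\label{p!one}
Let $X^+$ be a small terminal model of type $\tau$ whose exceptional curve is irreducible and $K$-positive. Let $X$ be its antiflip.
\begin{enumerate}
\item[(a)] If $\tau$ is in Table~\ref{t!one} and $X^+$ is generic, then $X$ is terminal and generic, of type $\tau'$.
\item[(b)] If $X$ is terminal then $\tau$ is in Table~\ref{t!one}.
\end{enumerate}
\end{prop}

\begin{prop}\label{p!many}
Let $X_1$ be a generic model of type $\tau$, not necessarily nef. Let $\eta$ be a general central twist of an admissible bundle of type $\tau$. Then the antiflip $X$ is terminal if and only if there is a rigid $P$-bundle $\xi$ over $\eta$. In that case $X$ has the Harder--Narasimhan type of $\xi_G$.
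\end{prop}

Proposition~\ref{p!one} uses Proposition~\ref{p!many} only in smaller rank. Proposition~\ref{p!many} uses Proposition~\ref{p!one} in rank at most that of $\Phi$. Rank zero is trivial.

\subsection{One curve}

\step1 {\em Suppose that $X^+$ is moderate. Then $X$ is terminal or $S=S_Y$. If $X$ is terminal, a deformation fixing both types makes $X$ moderate along $S$ and keeps $X^+$ moderate; in particular the two types have the same $\chf$.}

Moderate points are analytically $\Q$-factorial. For the first series in \eqref{eq!mod} see \cite{Ko}, 2.2.7; for the second the cover is factorial. So the class group of $Y$ has rank one, and $X$ has only one exceptional curve. If it lies in $S$ then $c(X)=0$, and otherwise $S=S_Y$.

If $X$ is terminal, deform it with $S$ fixed, by Lemmas~\ref{l!mod} and~\ref{l!glue}. The flips form a family, so they stay moderate. Then apply Propositions~\ref{p!inv} and~\ref{p!d}.

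\step2 {\em Proof of Proposition~\ref{p!one}(a).}

It is enough to find a model $X_0$ of type $\tau'$, with $-K_{X_0}$ ample, that is an isomorphism over $Y\setminus o$. Indeed, Propositions~\ref{p!inv}, \ref{p!d} and~\ref{p!tab} then give
\begin{equation}\label{eq!key}
0\le2c(X_0)=\chi(X_0)-\chi(X^+)\le\chf(\tau')-\chf(\tau)=0.
\end{equation}
By \eqref{eq!c0}, $X_0$ is small and terminal. So it is the antiflip, and it is generic.

First let $X^+$ be moderate, and take the subtype $(\Psi,\la)$ of Proposition~\ref{p!tab}. If $\Psi=\Phi$ then $\chi(\tau)=0$. A type with at least one curve and with $-\la$ ample has $\chf>0$. Step~1 therefore forces $S=S_Y$, and we take $X_0=X$.

If $\Psi\ne\Phi$, deform $X^+$ along a general line in $\Psi^\perp$, by Lemma~\ref{l!fam}(iii). The general fibre is moderate, and its types are elementary of smaller rank. Their rigid extensions are stable. By induction, the elephant of its antiflip contains no complete curve. Lemma~\ref{l!fam}(ii) now provides $X_0$.

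If $X^+$ is only generic, deform it to a moderate model with $S^+$ fixed. By the case just treated, the anticanonical model of the family has general fibre of type $\tau'$. Its central fibre $X_0$ has the same type.

\step3 {\em In Proposition~\ref{p!one}(b) we may assume that $X^+$ is moderate.}

Deform $X^+$ with $S^+$ fixed to a moderate $X^+_\ep$, and let $\sX$ be the anticanonical model of the family. Suppose that $X_\ep$ is not terminal. By Step~1 its elephant is $S_Y$, so the same holds for the central fibre $X_0$. The elephant of $X_0$ is ample, so it would meet any exceptional divisor in a complete curve. Hence $X_0$ is small and equals $X$. But then $X_\ep$ is a deformation of a terminal 3-fold, a contradiction.

\step4 {\em Proof of Proposition~\ref{p!one}(b).}

By Steps~3 and~1, assume that $X^+$ is moderate and that $X$ is moderate along $S$. Write $\tau^-$ for the type of $X$, and let $\Psi$ be its minimal subsystem $\Phi_0$ of \ref{ss!sym}. If $\Psi=\Phi$ then $\Phi$ has type $A$ and $\chi(\tau)=\chi(\tau^-)=0$, so we are in row~1.

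Otherwise deform $X$ over $B=\Psi^\perp$. The flips form a family. By Lemma~\ref{l!fam}, after applying an element of $W$ we obtain a subtype $(\Psi,\la)$ of $\tau$ with $\tau/\Psi=\tau^-$. Write $\tau_u$ and $\tau^-_u$ for the types of $X^+_u$ and $X_u$. Both fibres are terminal and moderate along their elephants, so $\chf(\tau_u)=\chf(\tau^-_u)$, component by component. For general $u$ these numbers are zero. By induction the components of $(\Psi,\la)$ are prehomogeneous, hence elementary.

Let $\xi$ be the bundle of Lemma~\ref{l!ind}. The centre $T$ of $G_\Psi$ has Lie algebra $B$, and it acts on $\xi$ and on $N=N(\xi)$. The subspace $N^u$ killed by $u\in B$ is the same cokernel formed in the Levi subgroup with roots $\Phi_u$. Applying \eqref{eq!ind} there gives
\begin{equation}\label{eq!Nu}
\dim N^u\le\chi(\tau^-_u)-\chi(\tau_u)\le\chi(\tau^-_u)-\chf(\tau^-_u).
\end{equation}
If $\tau^-$ has no point $D^s_{2m+3}$ with $m\ge1$, then $u=0$ gives $N=0$, and we are done.

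Otherwise, write the restricted roots $BC_m$ of that point as $\pm t_i$, $\pm2t_i$, $\pm t_i\pm t_j$, with $t_1,\dots,t_m$ independent linear forms on $B$. The right side of \eqref{eq!Nu} vanishes unless some $t_i(u)=0$, and it equals $2$ at a general point of such a hyperplane. Hence $N=\bigoplus N_i$, where $\dim N_i\le2$ and the weights of $N_i$ are nonzero multiples of $t_i$.

Let $R\supset T$ be a Levi subgroup of $(\Aut\xi)^0$. Suppose $\dim N_i=2$. Then equality holds throughout \eqref{eq!ind} and \eqref{eq!poly} for general $u$ with $t_i(u)=0$. So $R$ contains an $\fsl_2$ with roots proportional to $t_i$. This acts on $N_i$ as the standard representation, and by weights its root vectors kill the other $N_j$. If $\dim N_i=1$ then $T$ scales $N_i$ independently of the others.

Thus $R$ has an open orbit on $N$. Linearising the action of $R$ at $\xi$, we get an open $R$-orbit on a slice transverse to the $L$-orbit of $\xi$. So $L$ has an open orbit, and Proposition~\ref{p!tab} completes the proof. \qed

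\subsection{Any number of curves}

We prove Proposition~\ref{p!many} by a second induction, on $(\lb,\lb)$. This takes values in a discrete set, since $\lb$ has bounded denominators.

Suppose first that $\lb$ is antidominant. Curves not contained in the elephant have $K\cdot C\le0$, so $-K_{X_1}$ is nef. Then $X$ is a small crepant contraction of $X_1$, and so is terminal. On the bundle side $H^1(\fu_\eta)=0$, because the twist is general. So every $\xi$ is split and rigid. On both sides, the final type is obtained by adding to $J$ the simple roots orthogonal to $\lb$.

Otherwise choose a curve $C_i$ of the elephant with $K\cdot C_i>0$. Contract it, and let $X_1\dashrightarrow X_2$ be the antiflip of this contraction. Let $P_1=G_1U_1\supset P$ be the parabolic given by $J\cup\{\al_i\}$, and put $\bar P=P/U_1\subset G_1$. A $P$-bundle $\xi$ induces a $\bar P$-bundle $\bar\xi$, and $N(\xi)\to N(\bar\xi)$ is onto. So $\xi$ can only be rigid if $\bar\xi$ is.

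If the type of the germ along $C_i$ is not in Table~\ref{t!one}, there is no rigid $\xi$, by Corollary~\ref{c!adm}. Also $X_2$ is not terminal, by Proposition~\ref{p!one}(b). By \eqref{eq!neg}, neither is $X$.

If the type of the germ is in the table, then $X_2$ is terminal and generic, by Proposition~\ref{p!one}(a). Let $P'=M'U'\subset P_1$ be the parabolic of its type. Take $\bar\xi$ rigid. By Corollary~\ref{c!adm}, the associated $G_1$-bundle $\zeta$ is induced from an admissible $M'$-bundle $\eta'$. The degree of $\eta'$ is the class of $K_{X_2}$, since the two agree on the germ and have the same image in $\pi_1(G_1)$. The new $\lb$ is conjugate to a proper orthogonal projection of the old one, so it is shorter.

Lifts of $\zeta$ to a $P_1$-bundle correspond both to lifts $\xi$ of $\bar\xi$ and to $P'$-bundles $\xi'$ over $\eta'$. Every section of $(\fg_1)_\zeta$ lies in $\bar\fp$, by Lemma~\ref{l!dual}. It also lies in $\fp'/\fu_1$, because this is the Harder--Narasimhan reduction. Hence
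\[
H^0(\fp_\xi)=H^0(\fp_1)=H^0(\fp'_{\xi'}).
\]
By \eqref{eq!N} in $G_1$,
\[
h^0(\fm_\eta)+\deg\fu=h^0((\fg_1)_\zeta)+\deg\fu_1=h^0(\fm'_{\eta'})+\deg\fu'.
\]
So $\dim N(\xi)=\dim N(\xi')$, and $\xi_G=\xi'_G$. The proposition for $X_1$ now follows from that for $X_2$, provided that $\eta'$ is a general twist.

To check this, recall that a semistable bundle for an adjoint group has a flat connection \cite{AB}, so is invariant under translations of $\Gamma$. A translation therefore changes $\eta$ by a central twist in the direction of $\lb$, as one sees on the abelianisation. Translations and twists by the centre of $G_1$ thus produce all central twists of $\eta$, and likewise of $\eta'$. The construction of $\eta'$ commutes with both operations. So $\eta'$ is general when $\eta$ is. \qed

\subsection{Conclusion}

Parts (a) and (b) of Theorem~\ref{th!main} follow from Proposition~\ref{p!many} and Lemma~\ref{l!dual}.

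For (c), let $\sS$ be the locally trivial family of partial resolutions over $B=\Phi_J^\perp$, and form $\Spec_\sS\bigoplus_{n\ge0}\Oh(n\la)$. Choose a section $s$ of some $\Oh(n\la)$, $n>0$, that has no zero on the curves of degree zero, and a general $u_0\in B$. The equation $u=su_0$ defines a 3-fold. Its intersection with the zero section is a Du Val elephant of type $\tau$.

This 3-fold has no complete curves outside the elephant. Indeed, such a curve would lie over a curve of degree zero in a fibre of $\sS$. The fibres over nonzero multiples of $u_0$ have no complete curves, and $u=0$ forces $s=0$. So the map to its affinisation is small. Lemmas~\ref{l!mod} and~\ref{l!glue} deform it to a moderate model of the same type.

Theorem~\ref{th!cl} follows from Theorem~\ref{th!main} and Propositions~\ref{p!tab} and~\ref{p!one}(b).

For Corollary~\ref{c!all}, the antiflip of any one flipped curve is terminal by \eqref{eq!neg}, so Proposition~\ref{p!one}(b) applies. For the inequality, deform $X$ with $S$ fixed until it is moderate along $S$. If $\tau^-$ is its type, then
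\[
0\le\chf(\tau^-)=\chi(X)=\chi(X^+)\le\chi(\tau)=\dim L-\dim V.
\]

\section{Final remarks}\label{s!fin}

Row~1 of Table~\ref{t!one} is not new. Its recurrence is Mori's division algorithm \cite{Mo2}, which also underlies diptych varieties \cite{BR} and their description by cluster algebras \cite{Du}. Its inequality is the criterion of Hacking, Tevelev and Urz\'ua \cite{HTU} for a smoothing of an extremal P-resolution to have a terminal antiflip. Tevelev and Urz\'ua \cite{TU} treat chains of curves in type $A$, and match antiflips with mutations of exceptional bundles on a surface. That is the closest precedent we know for the use of bundles here.

Koll\'ar and Mori \cite{KM} classify the irreducible flips of types $D$ and $E$ by their hyperplane sections. Row~5 with $p\ge5$ has the numerical invariants of their types IC and kAD, and row~6 those of IIA. Our table also contains special elephants of flips whose general elephant has type $A$. For reducible curves, Mori and Prokhorov \cite{MP} give a rough classification by the types of the components. Theorem~\ref{th!main} gives an existence criterion in that setting. For flops, the corresponding use of root systems goes back to Katz and Morrison \cite{KaM}; see \cite{BW} for the classification of smooth flops.

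Several tools are borrowed. The space $H^1(\Gamma,U_\eta)$ is the parabolic construction of Friedman, Morgan and Witten (see \cite{FM}). The subsystems $\Phi_0$ come from \cite{BFM,Fr}; Table~\ref{t!pts} shows that they are the baskets of the terminal singularities. The count $\sigma$ is a regularised relative of Shokurov's difficulty. The passage from one curve to many resembles the algorithm of Derksen and Weyman \cite{DW} for the canonical decomposition of a quiver representation.

Our results concern discrete types rather than analytic isomorphism classes. For reducible curves they assume that a Du Val elephant is given. Some hypothesis on the singularities is needed in Theorem~\ref{th!main}(a). For example, take $\Phi=A_2$ and $J=\emptyset$, with curves of degrees $0$ and $2$. Then $\chi<0$, so the antiflip is not terminal. Contracting the first curve gives a 3-fold with a node, whose type is in row~1. In the other direction, we expect the type of every Mori flip with a Du Val elephant to be prehomogeneous. We have proved this when $X^+$ is moderate or has one curve, and in the remaining case only Corollary~\ref{c!all}.

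\end{document}
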